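\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cm}{\mathfrak m}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\cp}{\mathfrak p}
\newcommand{\cP}{\mathfrak P}
\newcommand{\cq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\tf}{\tilde f}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\hR}{\widehat R}
\newcommand{\hPhi}{\hat\Phi}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\LRAP}{\textup{$\mathscr{LR}$.AP}}
\newcommand{\LRAPP}{\textup{$\mathscr{LR}$.APP}}
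\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Left-right approximation and subfinite singularity type]{Left-right Artin approximation\\ for analytic morphisms of subfinite singularity type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A formal left-right equivalence of analytic map-germs need not be approximable by analytic equivalences. Shiota proved this approximation property (\LRAP) for real-analytic germs of finite singularity type. Kerner extended it to singular sources and targets, stated it for the wider class of weakly-finite singularity type, and asked for its P\l oski version (\LRAPP).

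We prove both \LRAP\ and \LRAPP, for germs with arbitrary singularities in characteristic zero, under a linear condition: the liftability of vector fields can be tested on a subgerm that is finite over the target. The condition holds if each associated component of the critical module contains a subgerm that is finite over the target and has the same image. In particular, these components may have fibres of any constant dimension, whereas finite singularity type requires dimension zero.

Conversely, every generically finite, non-finite polynomial self-map of $(\CC^d,o)$ gives a counterexample, in which it appears on an embedded component. These examples show that weakly-finite singularity type alone does not imply \LRAP.

Finally, for maps of finite singularity type between smooth germs we approximate non-invertible solutions, in any characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

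\section{Introduction}

\subsection{The ordinary AP and APP}
By Artin's theorem (AP), the convergent solutions of an analytic system $F(x,u(x))=0$ are dense among its formal solutions \cite{Artin}. By P\l oski's theorem (APP), each formal solution arises from a convergent family $u(x,z)$ by substituting formal series for the parameters $z$ \cite{Ploski74}. Both statements fail if some unknowns may depend only on part of the variables. This was shown by Gabrielov \cite{Gabrielov}, starting from an example of Osgood. See \cite{Rond} for a survey.

\subsection{The left-right AP and APP}
Two analytic map-germs $f:X\to Y$ and $\tf:\tX\to\tY$ are left-right equivalent if
\begin{equation}\label{Eq.LR}
\Phi_Y\circ\tf=f\circ\Phi_X
\end{equation}
for some isomorphisms $\Phi_X:\tX\to X$ and $\Phi_Y:\tY\to Y$. The unknown $\Phi_Y$ depends only on the target variables, so the classical theorems do not apply. We write \LRAP\ and \LRAPP\ for the analogues of AP and APP for invertible solutions of \eqref{Eq.LR}; see Definition \ref{Def.LRAP}.

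The earlier results are as follows.
\begin{itemize}
\item Shiota showed that \LRAP\ fails in general, and holds for maps $(\RR^n,o)\to(\RR^m,o)$ of finite singularity type, that is, maps which are finite on their critical locus \cite[Facts 1.4 and 1.7]{Shiota98}. He also proved it for pairs of Nash germs \cite{Shiota10}.
\item The target $(\CC^1,o)$ is covered by the one-variable nested approximation of Denef and Lipshitz \cite[\S5]{DL}.
\item Kerner \cite{Kerner} allowed singular $X,Y$ and general base fields. He proved \LRAP\ and \LRAPP\ for pairs of algebraic morphisms and for pairs of finite analytic morphisms; see also \cite{Kerner25}. He introduced higher critical loci $X=\Crit_0\supseteq\Crit_1\supseteq\cdots$, and called $f$ of \emph{weakly-finite singularity type} if it is finite on some $\Crit_r$. His Theorem 5.1 asserts \LRAP\ for these maps. The property \LRAPP\ and the case of non-invertible $\Phi_X,\Phi_Y$ were left open, even for $r=1$.
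\end{itemize}

\subsection{Results}
Let $\kk$ be a complete valued field of characteristic zero, and let $X,Y$ be analytic germs over $\kk$, possibly singular or non-reduced.

\subsubsection{The approximation theorem}
The critical module $\cC$ of $f$ is the quotient of the vector fields along $f$ by those that come from $X$. Its support is the critical locus. We use all the associated components of $\cC$, including the embedded ones. We say that $f$ is of \emph{subfinite singularity type} if each such component $V$ contains an irreducible subgerm $Z$, finite over $Y$, with $f(Z)=f(V)$.

\medskip
\noindent{\bf Theorem \ref{Thm.Main}.} \emph{The properties \LRAP\ and \LRAPP\ hold for every analytic morphism of subfinite singularity type. More generally, they hold whenever the liftability of vector fields on $Y$ can be tested on a subgerm of $X$ that is finite over $Y$.}
\medskip

Finite singularity type is the case $Z=V$. The hypothesis also holds when each $V$ satisfies $\dim V=\dim f(V)+\dim(V\cap f^{-1}(o))$. Thus neither the dimension of the discriminant nor that of the singular locus of the central fibre is restricted. As a consequence, every holomorphic map of manifolds satisfies \LRAP\ and \LRAPP\ at all points outside an analytic set whose image has codimension at least three (Corollary \ref{Cor.Generic}).

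\subsubsection{Sharpness, and the weakly-finite singularity type}
Let $\kk=\RR$ or $\CC$, and let $g:(\kk^d,o)\to(\kk^d,o)$ be a polynomial map whose Jacobian determinant is not identically zero. In \S\ref{Sec.Sharp} we attach to $g$ a family of maps $f_\psi$ between smooth germs. Their critical locus is smooth and maps submersively onto a smooth discriminant. There is one embedded component, on which $f_\psi$ is a projection followed by $g$.

\medskip
\noindent{\bf Theorem \ref{Thm.Sharp}.} \emph{All the maps $f_\psi$ satisfy \LRAP\ if and only if $g$ is finite. If $g$ is not finite, then two of them are formally equivalent but not analytically equivalent.}
\medskip

So for components of this kind our hypothesis cannot be weakened. For $g=(v_1,v_1v_2,v_3)$ the maps $f_\psi$ are of weakly-finite singularity type. Hence \emph{\cite[Theorem 5.1]{Kerner} does not hold in its stated generality} (Corollary \ref{Cor.WFST}). The case $r\le1$ is not affected. Over a field of characteristic zero that case is contained in Theorem \ref{Thm.Main}.

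\subsubsection{Non-invertible solutions, in any characteristic}
For the classical finite singularity type we answer the question of \cite[Remark 5.2]{Kerner}.

\medskip
\noindent{\bf Theorem \ref{Thm.Noninv}.} \emph{For a pair of maps of finite singularity type between smooth germs, in any characteristic, every formal solution of \eqref{Eq.LR} is approximated by analytic solutions. No invertibility is required.}
\medskip

We do not obtain a necessary and sufficient condition for an individual map. In particular, we do not know whether approximation for the linearization of \eqref{Eq.LR} implies \LRAP. The proof of Theorem \ref{Thm.Main} uses both characteristic zero and invertibility.

\subsection{About the proofs}
The plan of the proof of Theorem \ref{Thm.Main} comes from \cite{Kerner}: solve \eqref{Eq.LR} analytically on a subgerm finite over $Y$, and then correct the solution by an automorphism of $X$. In \cite{Kerner} the subgerm is a thickened critical locus. Here it is a thickened slice of the critical locus, which is not canonical and does not determine the map. The new point is that the slice does determine the map, up to right equivalence, \emph{inside its formal left-right orbit} (Lemma \ref{Lem.Determinacy}).

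The counterexamples use a divergence phenomenon of Osgood--Gabrielov type. Theorem \ref{Thm.Noninv} combines Tougeron's implicit function theorem with the reduction to nested approximation used by Shiota and Kerner in the algebraic case.

\section{Definitions and preliminaries}

\subsection{Notation and conventions}\label{Sec.Notation}
\begin{enumerate}[\bf i.]
\item The field $\kk$ is complete for a non-trivial absolute value. It has characteristic zero, except in \S\ref{Sec.Noninv}. The germs $X,Y$ have local rings $R_X=\kk\{x\}/J_X$ and $R_Y=\kk\{y\}/J_Y$, where $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. The maximal ideals are $\cm_X,\cm_Y$, or just $\cm$. A hat over a ring or a module denotes completion.

\item A morphism $f:X\to Y$ is a local homomorphism $f^\sharp:R_Y\to R_X$. We identify $f$ with the vector $f^\sharp(y)\in R_X^{\oplus m}$. The image of the subgerm $V(\cb)\subseteq X$ is the subgerm of $Y$ defined by $(f^\sharp)^{-1}(\cb)$. Two morphisms are \emph{close} if they agree modulo a high power of $\cm$. An analytic morphism that agrees with a formal isomorphism modulo $\cm^2$ is an isomorphism.

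\item We often use the Weierstrass finiteness theorem: a finite $R_X$-module $E$ with $\dim_\kk E/\cm_YE<\infty$ is finite over $R_Y$. In this case $\hR_Y\otimes_{R_Y}E=\hR_X\otimes_{R_X}E$.

\item Put $\Der_X=\Der_\kk(R_X)$, $\Der_Y=\Der_\kk(R_Y)$ and $T_{X\to Y}=\Der_\kk(R_Y,R_X)$. Evaluation on the coordinates identifies each of these modules with the kernel of a Jacobian matrix. In particular $T_{X\to Y}\subseteq R_X^{\oplus m}$, and the formation of all three modules commutes with completion.
\end{enumerate}

\subsection{The classical approximation theorems}\label{Sec.Classical}
Let $F(x,u)=0$ be a finite system of analytic equations with a formal solution $\hat u(x)$.
\begin{enumerate}[\bf i.]
\item (AP; \cite{Artin}, and \cite[Theorem 1.1]{DL} in any characteristic.) There are convergent solutions arbitrarily close to $\hat u$.
\item (APP; \cite{Ploski74}, \cite{Ploski17}, in characteristic zero.) There are convergent series $u(x,z)$ with $F(x,u(x,z))=0$, and formal series $\hat z(x)$ without constant term, such that $\hat u=u(x,\hat z(x))$.
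\item (Nested APP; \cite[Theorem 11.4]{Spivakovsky}, \cite[Theorem 2.1]{BPR}, in any characteristic.) Suppose that a \emph{polynomial} system $F(y,x,a,u)=0$ has a formal solution $\hat a(y),\hat u(y,x)$. Then it has a solution in algebraic power series $a(y,z)$, $u(y,x,z,z')$, which specializes to the given one at some formal series $z=\hat z(y)$, $z'=\hat z'(y,x)$ without constant term.
\end{enumerate}
Membership in a given analytic ideal or submodule is an equation with auxiliary unknowns. Hence i.\ and ii.\ apply over $R_X$, and to systems whose unknowns are morphisms of singular germs.

\subsection{The left-right approximation properties}
\begin{Definition}[{cf.\ \cite[\S3]{Kerner}}]\label{Def.LRAP}
Let $f:X\to Y$ be analytic. Each property below is required for every analytic $\tf:\tX\to\tY$ and every pair of formal isomorphisms $\hPhi=(\hPhi_X,\hPhi_Y)$ solving \eqref{Eq.LR}.
\begin{itemize}
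\item \LRAP: there are analytic solutions of \eqref{Eq.LR} arbitrarily close to $\hPhi$.
\item \LRAPP: there are analytic morphisms
\[
\Phi_Y:\tY\times(\kk^a,o)\to Y,\qquad \Phi_X:\tX\times(\kk^a,o)\times(\kk^b,o)\to X
\]
with $\Phi_Y(\tf(\tilde x),z)=f(\Phi_X(\tilde x,z,z'))$, and formal series $\hat z(\tilde y)$, $\hat z'(\tilde x)$ without constant term, such that
\[
\hPhi_Y=\Phi_Y(\tilde y,\hat z(\tilde y)),\qquad \hPhi_X=\Phi_X\big(\tilde x,\hat z(\tf(\tilde x)),\hat z'(\tilde x)\big).
\]
\end{itemize}
\end{Definition}

\subsection{Exponentials and flows}\label{Sec.Exp}
A derivation $\delta\in\cm^2\widehat{\Der}_X$ defines an automorphism $e^\delta$ of $\hR_X$. Conversely, an automorphism congruent to the identity modulo $\cm^d$, with $d\ge2$, has a logarithm. This is a derivation with values in $\cm^d$. If it belongs to a given submodule $D\subseteq\widehat{\Der}_X$, then by the Artin--Rees lemma it belongs to $\cm^{d-c}D$, where $c$ depends only on $D$.

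Given $\delta_1,\dots,\delta_a\in\Der_X$, put $\theta=\sum z_i\delta_i$. By Cauchy's theorem on analytic differential equations with parameters, $e^{s\theta}(x)$ is convergent in $(s,x,z)$. It depends only on $(x,sz)$. Hence $P(x,z):=e^\theta(x)$ defines an analytic morphism $P:X\times(\kk^a,o)\to X$ with $P(x,0)=x$. We call it the \emph{flow} of $\delta_1,\dots,\delta_a$.

The next lemma is a formal version of an argument for singular foliations, see \cite[\S2]{AS}.

\begin{Lemma}\label{Lem.Flow}
Suppose that $D=\sum R_X\delta_i$ is closed under the Lie bracket. If $\delta\in\cm^l\widehat D$ and $l\ge2$, then $e^\delta(x)=P(x,\hat z(x))$ for some $\hat z$ with entries in $\cm^l\hR_X$.
\end{Lemma}
\begin{proof}
We work in $\hR_X[\![z]\!]$. We have $[\partial_{z_j},\theta]=\delta_j$ and $[D,D]\subseteq D$. Therefore
\[
e^{-\theta}\circ\partial_{z_j}\circ e^{\theta}=\sum_{k\ge0}\frac{(-\operatorname{ad}\theta)^k}{k!}\,\partial_{z_j}=\partial_{z_j}+\sum_iu_{ji}\delta_i,
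\]
where the matrix $(u_{ji})$ is the identity modulo $(z)$. Restricting to $\hR_X$ gives $\partial_{z_j}\circ P^\sharp=\sum_ie^\theta(u_{ji})\,P^\sharp\circ\delta_i$. Inverting the matrix, we get $P^\sharp\circ\delta_i=\sum_jv_{ij}\,\partial_{z_j}\circ P^\sharp$.

Write $\delta=\sum c_i\delta_i$ with $c_i\in\cm^l$, and put $\tilde\delta=\sum_{i,j}P^\sharp(c_i)v_{ij}\partial_{z_j}$. This derivation kills $\hR_X$, has coefficients in $(\cm,z)^l$, and satisfies $P^\sharp\circ\delta=\tilde\delta\circ P^\sharp$. Hence
\[
P^\sharp(e^\delta(x))=e^{\tilde\delta}(P^\sharp(x))=P(x,e^{\tilde\delta}(z)).
\]
Now set $z=0$.
\end{proof}

\section{Morphisms of subfinite singularity type}

\subsection{The critical module and its associated components}
Following \cite[Definition 4.5]{Kerner}, the \emph{critical module} of $f$ is
\[
\cC=\operatorname{coker}\big[\Der_X\to T_{X\to Y},\ \ \xi\mapsto\xi\circ f^\sharp\big].
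\]
We do not need $f$ to be dominant. For smooth $X,Y$ this is the cokernel of the Jacobian matrix. The support of $\cC$ is the critical locus $\Crit f$, and its image is the discriminant $\Delta$. The \emph{associated components} of $\cC$ are the germs $V(\cp)$ with $\cp\in\operatorname{Ass}_{R_X}\cC$.

The Kodaira--Spencer map $\kappa:\Der_Y\to\cC$ sends $\eta$ to the class of $f^\sharp\circ\eta$. It is $R_Y$-linear. Its kernel $\Lift(f)$ consists of the liftable vector fields, that is, those $\eta$ with $f^\sharp\circ\eta=\xi\circ f^\sharp$ for some $\xi\in\Der_X$. It is closed under the Lie bracket.

\begin{Definition}
An irreducible subgerm $V\subseteq X$ is \emph{subfinite} over $Y$ if it contains an irreducible subgerm $Z$, finite over $Y$, with $f(Z)=f(V)$. (Both germs are taken reduced.) The morphism $f$ is of \emph{subfinite singularity type} if all the associated components of $\cC$ are subfinite over $Y$.
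\end{Definition}

A similar slicing condition appears in Huckleberry's study of images of map-germs \cite{Huckleberry}.

\begin{Lemma}\label{Lem.Dimension}
An irreducible subgerm $V\subseteq X$ is subfinite over $Y$ if
\begin{equation}\label{Eq.Dimension}
\dim V\ge\dim f(V)+\dim\big(V\cap f^{-1}(o)\big).
\end{equation}
This inequality holds if $\dim f(V)\le1$. For $\kk=\CC$ it also holds if the fibres of $f|_V$ have constant dimension near $o$.
\end{Lemma}
\begin{proof}
Lift a system of parameters of $V\cap f^{-1}(o)$ to elements $u_1,\dots,u_e\in R_X$. The germ $V\cap V(u_1,\dots,u_e)$ is finite over $Y$. It has an irreducible component $Z$ of dimension at least $\dim V-e\ge\dim f(V)$. Since $\dim f(Z)=\dim Z$ and $f(V)$ is irreducible, we get $f(Z)=f(V)$.

If $\dim f(V)=0$, then \eqref{Eq.Dimension} is trivial. If $\dim f(V)=1$, then the central fibre is a proper subgerm of $V$, so it has smaller dimension. The last assertion follows from Remmert's rank theorem: if the fibres have constant dimension $e$, then a suitable small representative of $V$ has an analytic image of dimension $\dim V-e$ \cite[Chapter V]{Loj}.
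\end{proof}

\begin{Example}
The following maps are of subfinite singularity type.
\begin{enumerate}[\bf i.]
\item Every map of finite singularity type. More generally, every map such that each irreducible component of $\Crit f$ is finite over $Y$ or has image of dimension at most one. Indeed, both properties pass to the embedded components.

\item A map $(\CC^n,o)\to(\CC^n,o)$ with $\det df\not\equiv0$, if it has constant fibre dimension on each irreducible component of the hypersurface $\det df=0$. Here $\cC$ has projective dimension at most one, so it has no embedded components. An instance is
\[
(t,x,v,w)\mapsto\big(t,\ x,\ xv,\ x\psi(t,v)+x^2w\big),\qquad t\in\CC^d,\quad x,v,w\in\CC,
\]
with any analytic $\psi$. Its Jacobian determinant is $x^3$.

\item The map $f(t,v,x_1,x_2)=(t,G)$, with $G=x_1^4+x_2^4+\mu(t,v)x_1^2x_2^2$. Here $t,v$ are multivariables, $\mu(o)=0$, and $\mu(0,v)$ has an isolated critical point. Put $O=\kk\{t,v\}$. The $O$-module $R_X/(\partial_xG)$ is free, with basis $x_1^ix_2^j$, $0\le i,j\le2$, and both $x_1$ and $x_2$ annihilate $x_1^2x_2^2$ in it. Hence $\cC\cong O^{\oplus8}\oplus O/(\partial_v\mu)$ over $O$. The critical locus $V(x_1,x_2)$ maps submersively onto the $t$-space, and the embedded components are finite over it.

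\item A complex map for which $\Delta$ is smooth and $\Crit f\to\Delta$ is a locally trivial fibration outside a subgerm finite over $\Delta$, \emph{provided that $\cC$ has no embedded components}. If a component $V$ is not finite over $\Delta$, local triviality at the general points of its central fibre gives \eqref{Eq.Dimension}. Compare \cite[Example 4.18.iv]{Kerner}.
\end{enumerate}
\end{Example}

\subsection{Testing liftability on a finite subgerm}
\begin{Definition}
An ideal $I\subseteq\cm_X$ is \emph{detecting} for $f$ if $R_X/I$ is finite over $R_Y$ and $\kappa(\Der_Y)\cap I\cC=0$.
\end{Definition}

\begin{Lemma}\label{Lem.Detecting}
\begin{enumerate}[\bf 1.]
\item A morphism of subfinite singularity type has a detecting ideal.
\item Let $I$ be detecting, and let $\hat\kappa:\widehat{\Der}_Y\to\widehat\cC$ be the formal Kodaira--Spencer map. Then $\hat\kappa^{-1}(I\widehat\cC)=\ker\hat\kappa=\hR_Y\cdot\Lift(f)$.
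\end{enumerate}
\end{Lemma}
\begin{proof}
1. A primary decomposition gives an embedding $\cC\subseteq\bigoplus\cC_\cp'$. Here $\cp$ runs over $\operatorname{Ass}\cC$, and $\cC'_\cp$ is a quotient of $\cC$ whose only associated prime is $\cp$.

Fix $\cp$ and put $\cq=(f^\sharp)^{-1}(\cp)$. By hypothesis there is a prime $\cP\supseteq\cp$ such that $R_X/\cP$ is finite over $R_Y$ and $(f^\sharp)^{-1}(\cP)=\cq$. The module $\cC'_\cp$ embeds into its localization $E$ at $\cP$, and $E$ is a module over $(R_Y)_\cq$. Let $M\subseteq E$ be the $(R_Y)_\cq$-submodule generated by the image of $\Der_Y$. It is finitely generated and is killed by a power of $\cq$, so it has finite length. The chain $M\cap\cP^jE$ therefore stabilizes. By Krull's intersection theorem, $M\cap\cP^jE=0$ for large $j$.

Let $I$ be the intersection of $\cm_X$ with the ideals $\cP^j$ so obtained, one for each $\cp$. Then $R_X/I$ is finite over $R_Y$. If $\kappa(\eta)\in I\cC$, then $\kappa(\eta)$ vanishes in each $\cC'_\cp$, and so $\kappa(\eta)=0$.

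2. The sequence $0\to\Lift(f)\to\Der_Y\to\cC/I\cC$ is exact and consists of finite $R_Y$-modules. Its completion, by \S\ref{Sec.Notation}.iii, gives $\hat\kappa^{-1}(I\widehat\cC)=\hR_Y\cdot\Lift(f)$. The module $\ker\hat\kappa$ lies between these two.
\end{proof}

\subsection{Right determinacy inside the left-right orbit}
A pair $g=(\alpha,\beta)$ of automorphisms of $\hR_Y$ and $\hR_X$ acts on formal morphisms by $(gf)^\sharp=\beta\circ f^\sharp\circ\alpha^{-1}$.

\begin{Lemma}\label{Lem.Determinacy}
Let $I$ be a detecting ideal for $f$. There is an integer $N$ with the following property. For every $d$, if $g$ is close enough to the identity and $gf\equiv f$ modulo $I^N\hR_X$, then $gf=f\circ\hat\Psi$ for a formal automorphism $\hat\Psi$ of $X$ congruent to the identity modulo $\cm^d$.
\end{Lemma}
\begin{proof}
The whole argument is formal. Write $A=\hR_Y$, $B=\hR_X$ and $T=\widehat T_{X\to Y}\subseteq B^{\oplus m}$, and denote $IB$ again by $I$. Consider the $A$-linear map
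\[
\tau:\ \fg:=\Der_\kk A\oplus\Der_\kk B\longrightarrow T,\qquad\tau(\eta,\xi)=\xi\circ f^\sharp-f^\sharp\circ\eta.
\]
Put $\fs=\ker\tau$ and $T_0=\tau(\Der_\kk B)$. Then $T_0$ is a $B$-submodule of $T$, and $T/T_0=\widehat\cC$.

\step1 \emph{The choice of $N$.}
By Artin--Rees over $B$ there is $c\ge0$ such that
\[
T\cap I^{j+c}B^{\oplus m}\subseteq I^jT,\qquad T_0\cap I^{j+c}B^{\oplus m}\subseteq I^jT_0\qquad\text{for all }j\ge0.
\]
Define
\[
N=2c+1,\qquad\fr=I^{c+1}\Der_\kk B\subseteq\fg,\qquad L=\tau(\fr)+I^NB^{\oplus m}.
\]
We claim that
\begin{equation}\label{Eq.Kernel}
\tau^{-1}(L)=\fs+\fr.
\end{equation}
The inclusion $\supseteq$ is clear. Suppose $\tau(\eta,\xi)\in L$. After subtracting an element of $\fr$, we have $\tau(\eta,\xi)\in T\cap I^NB^{\oplus m}\subseteq IT$. By Lemma \ref{Lem.Detecting}.2, $\eta$ is formally liftable. After subtracting an element of $\fs$, we may thus assume $\eta=0$. Then $\tau(0,\xi)\in T_0\cap I^NB^{\oplus m}\subseteq\tau(\fr)$. This proves \eqref{Eq.Kernel}.

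We also have $L\subseteq I^{c+1}B^{\oplus m}$. Hence every $\zeta\in\fr$, acting on $B^{\oplus m}$ componentwise, satisfies
\begin{equation}\label{Eq.Invariance}
\zeta(f)\in L,\qquad\zeta(L)\subseteq I^{2c+1}B^{\oplus m}\subseteq L.
\end{equation}

\step2 \emph{The filtration.}
The ideal $\ca=\cm_AB+I$ is $\cm_B$-primary. Put
\[
\fg_k=\cm_A^k\Der_\kk A\oplus\ca^k\Der_\kk B.
\]
Then $\cm_A^k\fg\subseteq\fg_k$ and $[\fg_k,\fg_l]\subseteq\fg_{k+l-1}$. Let $k\ge2$. By the Baker--Campbell--Hausdorff formula, $G_k:=\exp\fg_k$ is a group, and
\begin{equation}\label{Eq.BCH}
e^ue^v\in\exp(u+v+\fg_{2k-1})\qquad\text{for }u,v\in\fg_k.
\end{equation}
By \S\ref{Sec.Exp}, the groups $G_k$ form a basis of neighbourhoods of the identity.

Take $v=(\eta,\xi)\in\fg_k$. The entries of $\xi^if^\sharp\eta^j(y)$ lie in $\ca^{(i+j)(k-1)+1}$. Expanding $e^\xi f^\sharp e^{-\eta}(y)$, we obtain
\begin{equation}\label{Eq.Taylor}
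e^vf-f-\tau(v)\in\ca^{2k-1}B^{\oplus m}.
\end{equation}
If $v\in\fs$, then $e^vf=f$. If $v\in\fr$, then $e^v$ maps $f+L$ into itself, by \eqref{Eq.Invariance} and because the $B$-submodule $L$ is closed.

The $A$-modules $B^{\oplus m}/L$ and $\fg/\fr$ are finite, and $\ca^j\subseteq\cm_A^{j-N}B+I^N$ for $j\ge N$. Apply Artin--Rees over $A$ to the image of $\fg$ in the first module and to the image of $\fs$ in the second. We get an integer $b\ge N$ such that, for all $j\ge b$,
\begin{align}
\tau(\fg)\cap(L+\ca^jB^{\oplus m})&\subseteq\tau(\fg_{j-b})+L,\label{Eq.AR1}\\
(\fs+\fr)\cap\fg_j&\subseteq(\fs\cap\fg_{j-b})+\fr.\label{Eq.AR2}
\end{align}

\step3 \emph{The iteration.}
Let $k\ge2b+2$, and suppose that $g=e^v\in G_k$ satisfies $gf\in f+L$. By \eqref{Eq.Taylor} and \eqref{Eq.AR1} there is $v'\in\fg_{2k-1-b}\subseteq\fg_k$ with $\tau(v-v')\in L$. By \eqref{Eq.Kernel} and \eqref{Eq.AR2},
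\[
v-v'=s+\zeta,\qquad s\in\fs\cap\fg_{k-b},\quad\zeta\in\fr.
\]
This equality forces $\zeta\in\fg_{k-b}$. Put $g'=e^{-\zeta}\,g\,e^{-s}$. By \eqref{Eq.BCH},
\[
g'\in\exp(v'+\fg_{2(k-b)-1})\subseteq G_{k+1}.
\]
Moreover $g'f=e^{-\zeta}gf\in f+L$. So $g'$ satisfies the same assumptions as $g$, with $k+1$ in place of $k$.

Starting from the element $g$ of the statement, we obtain derivations $\zeta_j\in\ca^{k+j-b}\Der_\kk B$, for $j\ge0$, such that
\[
e^{-\zeta_j}\cdots e^{-\zeta_0}\,gf\in G_{k+j+1}\,f.
\]
The products $e^{-\zeta_j}\cdots e^{-\zeta_0}$ converge to an element $(\mathrm{Id},\beta^{-1})\in G_{k-b}$. In the limit, $gf=(\mathrm{Id},\beta)f$. It remains to take $k\ge d+b$ and $\hat\Psi^\sharp=\beta$.
\end{proof}

\section{Left-right approximation for morphisms of subfinite singularity type}

\subsection{Approximation along a finite subgerm}
The reduction to equations over $R_Y$ in the next lemma is in the spirit of \cite[Theorem 3.5]{Kerner}. Applying APP first ensures that the resulting morphism is defined on all of $X$, so no lifting of automorphisms is needed.

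\begin{Lemma}\label{Lem.Finite}
Let $f:X\to Y$ and $\tf:\tX\to\tY$ be analytic, and let $\cb\subseteq\cm_X$ be an ideal with $R_X/\cb$ finite over $R_Y$. Suppose that formal morphisms $\hat\Theta_X$, from $X$ to $\tX$, and $\hat\Theta_Y$, from $Y$ to $\tY$, satisfy $\tf\circ\hat\Theta_X=\hat\Theta_Y\circ f$. Then there are analytic morphisms $\Theta_X,\Theta_Y$, arbitrarily close to them, such that $\tf\circ\Theta_X\equiv\Theta_Y\circ f$ modulo $\cb$.
\end{Lemma}
\begin{proof}
By APP we have $\hat\Theta_X=P(x,\hat z(x))$, where $P:X\times(\kk^l,o)\to\tX$ is analytic and $\hat z$ has entries in $\cm_X\hR_X$. Choose $e_1,\dots,e_s\in\cm_X$ that generate $\cm_X/\cb$ over $R_Y$, and put $e_0=1$. We can write
\[
\hat z=\sum_{i=1}^s(c_i+\hat a_i\circ f)\,e_i+\hat b.
\]
Here $c_i\in\kk^l$, the vectors $\hat a_i$ have entries in $\cm_Y\hR_Y$, and $\hat b$ has entries in $\cb\hR_X$.

Introduce variables $a=(a_1,\dots,a_s)$, each an $l$-tuple. By Weierstrass finiteness, $e_0,\dots,e_s$ generate $(R_X/\cb)\{a\}$ over $R_Y\{a\}$. Hence
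\[
\tf\Big(P\big(x,\sum_{i=1}^s(c_i+a_i)e_i\big)\Big)\equiv\sum_{i=0}^sF_i(f,a)\,e_i\pmod{\cb R_X\{a\}}
\]
for some vectors $F_i(y,a)$ over $R_Y\{a\}$.

Let $E\subseteq R_Y^{\oplus(s+1)}$ be the module of relations among the classes of $e_0,\dots,e_s$ in $R_X/\cb$. Impose two conditions on unknowns $\Theta_Y(y)$ and $a(y)$:
\begin{itemize}
\item $\Theta_Y$ is a morphism from $Y$ to $\tY$;
\item for each $j$, the $j$-th components of $F_0(y,a)-\Theta_Y,\ F_1(y,a),\dots,F_s(y,a)$ form an element of $E$.
\end{itemize}
This is an ordinary analytic system over $R_Y$. By \S\ref{Sec.Notation}.iii and the flatness of completion, $(\hat\Theta_Y,\hat a)$ is a formal solution. By AP there is an analytic solution $(\Theta_Y,a)$ close to it. Choose a vector $b$ over $\cb$ close to $\hat b$, and put
\[
\Theta_X=P\Big(x,\ \sum_{i=1}^s(c_i+a_i\circ f)\,e_i+b\Big).
\]
The term $b$ does not affect the congruence modulo $\cb$.
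\end{proof}

\subsection{The approximation theorem}
\begin{Theorem}\label{Thm.Main}
Let $f:X\to Y$ be a morphism of analytic germs over a complete valued field of characteristic zero. If $f$ has a detecting ideal, then \LRAP\ and \LRAPP\ hold for $f$. In particular, they hold if $f$ is of subfinite singularity type.
\end{Theorem}
\begin{proof}
The last assertion follows from the first by Lemma \ref{Lem.Detecting}. Let $I$ be detecting, and let $\hPhi$ be an invertible formal solution of \eqref{Eq.LR}.

\step1 \emph{The property \LRAP.}
Take $N$ from Lemma \ref{Lem.Determinacy}. Apply Lemma \ref{Lem.Finite} to $\cb=I^N$ and $\hat\Theta=\hPhi^{-1}$. We get analytic isomorphisms $\Theta_X,\Theta_Y$ such that the analytic map $f':=\Theta_Y^{-1}\circ\tf\circ\Theta_X$ is congruent to $f$ modulo $I^N$. On the other hand,
\[
f'=(\hPhi_Y\circ\Theta_Y)^{-1}\circ f\circ(\hPhi_X\circ\Theta_X),
\]
and both automorphisms in brackets are as close to the identity as we wish. Lemma \ref{Lem.Determinacy} gives $f'=f\circ\hat\Psi$, with $\hat\Psi$ as close to the identity as we wish.

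The condition $f'=f\circ\Psi$ is an ordinary analytic system for $\Psi$. By AP it has an analytic solution close to $\hat\Psi$. Then $\Phi_X=\Psi\circ\Theta_X^{-1}$ and $\Phi_Y=\Theta_Y^{-1}$ solve \eqref{Eq.LR} and approximate $\hPhi$ to any prescribed order.

\step2 \emph{An analytic family of symmetries.}
By Step 1 we can write $\hPhi=\hat\Sigma\circ\Phi$. Here $\Phi$ is an analytic solution, and $\hat\Sigma$ is arbitrarily close to the identity and satisfies $\hat\Sigma_Y\circ f=f\circ\hat\Sigma_X$. It is enough to parametrize $\hat\Sigma$, since we can then compose the family with $\Phi$.

Choose generators $\eta_1,\dots,\eta_a$ of $\Lift(f)$, and lifts $\xi_1,\dots,\xi_a\in\Der_X$. Let $P_Y$ and $P_X$ be their flows. Let $Q$ be the flow of a set of generators of $D:=\ker[\Der_X\to T_{X\to Y}]$. Then
\[
f(P_X(x,z))=P_Y(f(x),z),\qquad f(Q(x,z'))=f(x).
\]
So the pair $Q(P_X(x,z),z')$, $P_Y(y,z)$ is an analytic family of solutions of \eqref{Eq.LR} with $\tf=f$.

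\step3 \emph{The family specializes to $\hat\Sigma$.}
The logarithms $\xi$ of $\hat\Sigma_X^\sharp$ and $\eta$ of $\hat\Sigma_Y^\sharp$ satisfy $\xi\circ f^\sharp=f^\sharp\circ\eta$. By Lemma \ref{Lem.Detecting}.2 and \S\ref{Sec.Exp}, we have $\eta\in\cm^l\hR_Y\cdot\Lift(f)$, with $l$ as large as we wish. Lemma \ref{Lem.Flow} gives $\hat\Sigma_Y=P_Y(y,\hat z(y))$, where $\hat z$ has entries in $\cm^l$.

The formal automorphism $\hat\Gamma(x):=P_X(x,\hat z(f(x)))$ is congruent to the identity modulo $\cm^l$. It satisfies $f\circ\hat\Gamma=\hat\Sigma_Y\circ f=f\circ\hat\Sigma_X$. Thus $\hat\Sigma_X\circ\hat\Gamma^{-1}$ preserves $f$ and is close to the identity, so its logarithm lies in $\cm^2\widehat D$. The module $D$ is closed under the bracket. By Lemma \ref{Lem.Flow}, $\hat\Sigma_X\circ\hat\Gamma^{-1}=Q(x,\hat w(x))$ for some $\hat w$. Therefore
\[
\hat\Sigma_X(x)=Q\big(P_X(x,\hat z(f(x))),\ \hat w(\hat\Gamma(x))\big),
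\]
and we take $\hat z'=\hat w\circ\hat\Gamma$.
\end{proof}

\begin{Corollary}\label{Cor.Generic}
Let $f:\mathcal X\to\mathcal Y$ be a holomorphic map of second countable complex spaces, with $\dim\mathcal Y=m$. There is a closed analytic subset $\Sigma\subset\mathcal X$ such that:
\begin{enumerate}[\bf 1.]
\item the germ of $f$ at each point outside $\Sigma$ satisfies \LRAP\ and \LRAPP;
\item $f(\Sigma)$ is a countable union of locally closed submanifolds of dimension at most $m-2$, and of dimension at most $m-3$ if $\mathcal X,\mathcal Y$ are manifolds.
\end{enumerate}
\end{Corollary}
\begin{proof}
The critical modules of the germs of $f$ are the stalks of a coherent sheaf. By \cite{Siu} there is a locally finite family of irreducible closed analytic sets $V_i$ whose branches at any point are the associated components of the stalk there. We use the standard facts on fibre dimension and generic rank from \cite[Chapter V]{Loj}.

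Let $e_i$ be the generic fibre dimension of $f|_{V_i}$. The set $\Sigma_i\subsetneq V_i$ where the fibre dimension exceeds $e_i$ is closed and analytic. Put $\Sigma=\bigcup\Sigma_i$. Assertion 1 follows from Lemma \ref{Lem.Dimension} and Theorem \ref{Thm.Main}.

A fibre component of dimension greater than $e_i$ lies entirely in $\Sigma_i$. So the fibres of $f|_{\Sigma_i}$ have dimension at least $e_i+1$ at every point. The generic rank of $f$ on each component of $\Sigma_i$ is therefore at most $\dim V_i-e_i-2$. Now $\dim V_i-e_i$ is the generic rank of $f|_{V_i}$, so it is at most $m$. For manifolds it is at most $m-1$, because $df$ is not surjective at any point of $V_i$. This gives assertion 2.
\end{proof}

\section{Sharpness, and morphisms of weakly-finite singularity type}\label{Sec.Sharp}

In this section $\kk=\RR$ or $\CC$.

\subsection{The construction}
Fix a polynomial map $g:(\kk^d,o)\to(\kk^d,o)$ with $\det dg\not\equiv0$. Let $X$ be the smooth germ with coordinates $t,v\in\kk^d$, $x\in\kk$, $w\in\kk^k$, and a $k\times d$ matrix $P$. Put $\rho=t-g(v)$. For $\psi\in\kk\{v\}^{\oplus k}$ define
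\[
f_\psi(t,v,x,P,w)=\Big(t,\ \ x,\ \ xv,\ \ x\big(\psi(v)+P\rho+xw\big)\Big).
\]
Denote the target coordinates by $(t,y)$, where $y\in\kk^{1+d+k}$.

We compute the critical module. The columns $\partial_t,\partial_x$ of the Jacobian matrix eliminate the first $d+1$ generators. In the remaining rows and columns, the $xv$-rows are $x\cdot\mathrm{Id}_d$ in the $v$-columns and zero elsewhere. The other entries of the $v$-columns are divisible by $x$, so row operations remove them. What is left comes from $\partial_P$ and $\partial_w$. Hence
\begin{equation}\label{Eq.Example.C}
\cC\cong\big(R_X/(x)\big)^{\oplus d}\oplus\big(R_X/x\cp\big)^{\oplus k},\qquad\cp=(x,\rho_1,\dots,\rho_d).
\end{equation}
There are two associated components, and they do not depend on $\psi$.
\begin{itemize}
\item The critical locus $S=V(x)$. It maps submersively onto $\Delta=V(y)\cong(\kk^d,o)$.
\item The embedded component $V=V(\cp)$. It is smooth, with coordinates $v,P,w$, and maps to $\Delta$ by $t=g(v)$.
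\end{itemize}

\begin{Theorem}\label{Thm.Sharp}
If the germ $g$ is finite, then every $f_\psi$ satisfies \LRAP\ and \LRAPP. If $g$ is not finite, then there are $k$ and $\psi,\tilde\psi\in\kk\{v\}^{\oplus k}$ such that $f_\psi$ and $f_{\tilde\psi}$ are formally left-right equivalent, but are not analytically left-right equivalent, even over $\CC$.
\end{Theorem}
\begin{proof}
The component $S$ is subfinite. If $g$ is finite, then so is the subgerm $\{P=0,\ w=0\}$ of $V$, and it has the same image as $V$. Theorem \ref{Thm.Main} applies.

Suppose now that $g$ is not finite. Then $g^{-1}(o)\subset\CC^d$ contains an algebraic curve through $o$. Let $\gamma=(\gamma_1,\dots,\gamma_d)$ parametrize one of its branches at $o$. We may assume $\gamma_1\ne0$. Series in $t$ act on series in $v$ through $t=g(v)$. This substitution embeds $\CC[\![t]\!]$ into $\CC[\![v]\!]$, because $\det dg\not\equiv0$.

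\step1 \emph{A convergent series with a divergent presentation.}
Choose polynomials $e_1,\dots,e_l\in\kk[v]$ that span the finite extension $\kk(v)$ of $\kk(t)$. For each $n\ge0$ there are polynomials $q_n\ne0$ and $p_{nji}$ in $\kk[t]$ with
\[
q_n\,v_1^j=\sum_ip_{nji}\,e_i\qquad\text{for }0\le j\le n.
\]
Multiply these relations by a common monomial and a constant, successively in $n$. We can arrange that $q_n,p_{nji}\in(t)^{n+2}$, that $\operatorname{ord}q_n>\deg q_{n-1}$, and that $q_n$ has a coefficient of modulus at least $(\deg q_n)!$. Then $\hat q=\sum q_n$ is divergent.

Let $\|\cdot\|$ denote the sum of the moduli of the coefficients of a series in $v$. Choose real numbers $c_j$ with
\[
0<c_j\le1/j!,\qquad c_j\sum_{n<j}\|q_n\circ g\|\le2^{-j}.
\]
The function $\theta=\sum c_jv_1^j$ is entire and is not a polynomial, so it is transcendental. Split the product $\hat q\theta=\sum_{n,j}c_jq_nv_1^j$ into the terms with $j\le n$ and those with $j>n$. We get
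\begin{equation}\label{Eq.h}
\hat q\,\theta=\sum_i\hat p_i\,e_i+h,
\end{equation}
where $\hat p_i=\sum_n\sum_{j\le n}c_jp_{nji}\in(t)^2\kk[\![t]\!]$ and $\|h\|\le2$. In particular $h$ is convergent. Put $k=l+2$ and
\[
\psi=(e_1,\dots,e_l,\theta,0),\qquad\tilde\psi=(e_1,\dots,e_l,\theta,h).
\]

\step2 \emph{The formal equivalence.}
By \eqref{Eq.h} we have $\tilde\psi=\hat U(g(v))\,\psi$ for a matrix $\hat U(t)\equiv\mathrm{Id}$ modulo $(t)^2$. Hence $\hat U(t)\psi=\tilde\psi+\hat C(t,v)\rho$ for a matrix $\hat C$ with $\hat C(o)=0$. It follows that
\[
\hat U\cdot x(\psi+P\rho+xw)=x\big(\tilde\psi+(\hat C+\hat UP)\rho+x\hat Uw\big).
\]
So a formal equivalence is given by $(P,w)\mapsto(\hat C+\hat UP,\hat Uw)$ in the source, and by the action of $\hat U(t)$ on the last $k$ coordinates in the target.

\step3 \emph{Two modules of different rank.}
From now on we work over $\CC$. Let $D\subset\CC[\![v]\!]$ be the subring generated by $\CC[\![t]\!]$ and $v_1,\dots,v_d$. We claim that
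\begin{equation}\label{Eq.Transcendence}
a\in\CC[\![t]\!]\ \text{ and }\ a\theta\in D\quad\Longrightarrow\quad a=0.
\end{equation}
The ring $D$ is stable under the derivations $\partial_{v_i}$. Since $g\circ\gamma=0$, restriction to $\gamma$ maps $D$ into $\CC[\gamma_1,\dots,\gamma_d]$. If $a\ne0$, choose a multi-index $\alpha$ of minimal length with $(\partial_v^\alpha a)\circ\gamma\ne0$. By the Leibniz rule,
\[
\big(\partial_v^\alpha(a\theta)\big)\circ\gamma=\big((\partial_v^\alpha a)\circ\gamma\big)\cdot\theta(\gamma_1).
\]
Thus $\theta(\gamma_1)$ lies in $\CC(\gamma_1,\dots,\gamma_d)$, which is algebraic over $\CC(\gamma_1)$. This contradicts the transcendence of $\theta$, and proves \eqref{Eq.Transcendence}.

Let $M\subseteq\tilde M$ be the $\CC\{t\}$-submodules of $\CC\{v\}$ generated by the entries of the columns $u=(1,v,\psi)$ and $\tilde u=(1,v,\tilde\psi)$, respectively. Suppose that $ah\in M$ for some $0\ne a\in\CC\{t\}$. Then $ah-b\theta\in D$ for some $b\in\CC\{t\}$. By \eqref{Eq.h} and \eqref{Eq.Transcendence} we get $a\hat q=b$. Faithful flatness of completion then makes $\hat q$ convergent, which is false. Therefore
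\begin{equation}\label{Eq.Rank}
\operatorname{rank}\tilde M=\operatorname{rank}M+1.
\end{equation}

\step4 \emph{There is no analytic equivalence.}
Suppose $\Phi_Y\circ f_{\tilde\psi}=f_\psi\circ\Phi_X$ for analytic automorphisms. Write $\Phi_X=(t',v',x',P',w')$. This automorphism identifies the two critical modules, so it preserves $S$ and $V$. In particular $x'=\epsilon x$ for a unit $\epsilon$. Also $\Phi_Y$ preserves $\Delta$, so
\[
\Phi_Y(t,y)=\big(\sigma(t)+O(y),\ \Lambda(t)\,y+O(y^2)\big),
\]
with $\sigma$ an automorphism of $(\CC^d,o)$ and $\Lambda$ an invertible matrix over $\CC\{t\}$. Divide the $y$-components of the equation by $x$, and restrict all components to $V$. We obtain on $V$
\[
g(v')=\sigma(g(v)),\qquad\Lambda(g(v))\,\tilde u(v)=\epsilon\,u(v').
\]
Hence, if a row $a(t)$ over $\CC\{t\}$ is a relation among the entries of $u$, then $a(\sigma(t))\Lambda(t)$ is a relation among the entries of $\tilde u$. This transformation preserves linear independence. So $\operatorname{rank}\tilde M\le\operatorname{rank}M$, contrary to \eqref{Eq.Rank}.
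\end{proof}

\subsection{The higher critical loci}
We recall \cite[Definitions 4.15 and 4.17]{Kerner}. Let $f$ be dominant. One starts with $\cC_1=\cC$. The reduced support of $\cC_j$ is denoted by $\Crit_j$, and its image by $\Delta_j$. The module $\cC_{j+1}$ is the quotient of $T_{\Crit_j\to\Delta_j}$ by the image of those vector fields on $X$ that are logarithmic along $\Crit_1,\dots,\Crit_j$. The map is of weakly-finite singularity type if some $\Crit_r$ is finite over $Y$. This includes the case $\cC_r=0$, just as submersions are of finite singularity type.

In \cite{Kerner} logarithmic fields are defined by preservation of the ideals $\Fitt_0(\cC_i)$, while the loci are taken reduced. We check both readings.

\begin{Corollary}\label{Cor.WFST}
Over $\RR$ and over $\CC$ there are two dominant maps between smooth germs, both of weakly-finite singularity type, that are formally but not analytically left-right equivalent. This holds whether logarithmic fields are required to preserve the Fitting ideals or their radicals.
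\end{Corollary}
\begin{proof}
Apply Theorem \ref{Thm.Sharp} to $g=(v_1,v_1v_2,v_3)$. By \eqref{Eq.Example.C} the maps $f_\psi$ are generically submersive, hence dominant. They have $\Crit_1=S$ and $\Delta_1=\Delta$.

With the radicals, the fields $\partial_{t_i}$ are logarithmic, and so $\cC_2=0$. This is the situation of \cite[Example 4.18.iv]{Kerner}.

Now use the Fitting ideals. We have $\Fitt_0(\cC_1)=x^{3+k}\cp^k$, whose associated primes are $(x)$ and $\cp$. In characteristic zero a derivation that preserves an ideal preserves its associated primes \cite{Seidenberg}. So the logarithmic fields are exactly those tangent to both $S$ and $V$. Tangency to $V$ adds the condition $\xi(t)\equiv dg\cdot\xi(v)$ modulo $\cp$. Hence
\[
\cC_2\cong\operatorname{coker}\big[dg:R_V^{\oplus3}\to R_V^{\oplus3}\big]\cong R_X/(\cp,v_1),
\]
and $\Delta_2$ is the $t_3$-axis. The field $\partial_{t_3}+\partial_{v_3}$ annihilates $x$, $\rho$ and $v_1$, so it is logarithmic. Its image generates $T_{\Crit_2\to\Delta_2}$. Thus $\cC_3=0$.
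\end{proof}

\begin{Remark}
These two maps have the same higher critical loci and the same higher discriminants, and the last critical locus is empty. So they also contradict the determinacy statement \cite[Lemma 4.16]{Kerner}, on which the case $r\ge2$ of \cite[Theorem 5.1]{Kerner} rests. Its proof passes from $\Crit_j$ to infinitesimal neighbourhoods of $\Crit_j$. These neighbourhoods can carry functional moduli, here $\psi$, that $\Crit_{j+1}$ does not control.
\end{Remark}

\section{Non-invertible solutions for morphisms of finite singularity type}\label{Sec.Noninv}

Here $\kk$ has any characteristic. We use Tougeron's implicit function theorem \cite[Th\'eor\`eme III.3.2]{Tougeron}, whose proof is characteristic-free, in the following form. Let $R$ be a ring of convergent power series, let $H\in R\{u\}^{\oplus m}$, and let $\cb\subseteq R$ be the ideal of $m\times m$ minors of $\partial_uH(0)$. If the entries of $H(0)$ lie in $\cm^2\cb^2$, then $H$ has a zero with entries in $\cm^2\cb$.

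\begin{Theorem}\label{Thm.Noninv}
Suppose that each of $f,\tf$ is either a finite morphism, or a map between smooth germs that is finite on its critical locus. Then every formal solution of \eqref{Eq.LR}, invertible or not, is approximated by analytic solutions. In characteristic zero it is also a specialization of an analytic family of solutions, as in Definition \ref{Def.LRAP}.
\end{Theorem}
\begin{proof}
\step1 Put $R=\kk\{y,x\}$. We show that $R_X\cong R/(F)$ as a $\kk\{y\}$-algebra, where the entries of $F$ lie in $\kk\{y\}[x]$. Note first that if $R/\ca$ is finite over $\kk\{y\}$, then $R=\kk\{y\}[x]+\ca$, by Nakayama's lemma.

Suppose that $f$ is finite, and let $J\subset R$ be the ideal of its graph. Taking $\ca=J^2$, we replace the generators of $J$ by polynomials in $x$. By Nakayama's lemma these still generate $J$.

In the second case put $G=f(x)-y$. Consider $(\mathrm{Id}+U)\,G(y,x+h)$ as a series in the vector $h$ and the $m\times m$ matrix $U$. Let $\cb$ be the ideal of $m\times m$ minors of its Jacobian matrix at $(h,U)=0$. It contains the $m\times m$ minors of $df$ and the powers $G_j^m$. So $R/\cm^2\cb^2$ is finite over $\kk\{y\}$. Choose $F\equiv G$ modulo $\cm^2\cb^2$, polynomial in $x$. Tougeron's theorem gives $F=(\mathrm{Id}+U)\,G(y,x+h)$, with the entries of $h$ and $U$ in $\cm^2$. Hence $R/(F)\cong R/(G)=R_X$ over $\kk\{y\}$.

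\step2 Write $F=\sum c_\mu(y)x^\mu$, and likewise $\tilde F=\sum\tilde c_\nu(\tilde y)\tilde x^\nu$ for $\tf$. Both sums are finite. Solutions of \eqref{Eq.LR} are represented by a morphism $\Phi_Y:\tY\to Y$, a vector $\phi(\tilde y,\tilde x)$ without constant term, and a matrix $W(\tilde y,\tilde x)$, such that
\begin{gather}
\sum a_\mu\phi^\mu=W\cdot\sum b_\nu\tilde x^\nu,\label{Eq.Poly}\\
a_\mu=c_\mu(\Phi_Y(\tilde y)),\qquad b_\nu=\tilde c_\nu(\tilde y).\label{Eq.Base}
\end{gather}
The system \eqref{Eq.Poly} is polynomial in $a,b,\phi,W$. In the given formal solution, $a$ and $b$ depend only on $\tilde y$. By \S\ref{Sec.Classical}.iii this solution is the specialization, at some $\hat z(\tilde y)$ and $\hat z'(\tilde y,\tilde x)$, of a solution
\[
a(\tilde y,z),\quad b(\tilde y,z),\quad\phi(\tilde y,\tilde x,z,z'),\quad W(\tilde y,\tilde x,z,z')
\]
in algebraic, hence convergent, power series.

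Substitute $a(\tilde y,z)$ and $b(\tilde y,z)$ into \eqref{Eq.Base}, and add the condition that $\Phi_Y$ maps $\tY$ to $Y$. This is an ordinary analytic system for the unknowns $z(\tilde y)$ and $\Phi_Y(\tilde y)$, with the formal solution $(\hat z,\hPhi_Y)$. Applying AP to it and truncating $\hat z'$ gives the required approximations. In characteristic zero, applying APP instead and keeping $z'$ free gives the required family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} I.~Androulidakis, G.~Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. 626 (2009), 1--37.

\bibitem{Artin} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem{BPR} M.~Bilski, A.~Parusi\'nski, G.~Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. 26 (2017), 177--197.

\bibitem{DL} J.~Denef, L.~Lipshitz, \emph{Ultraproducts and approximation in local rings II}, Math. Ann. 253 (1980), 1--28.

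\bibitem{Gabrielov} A.~M.~Gabrielov, \emph{The formal relations between analytic functions}, Funktsional. Anal. i Prilozhen. 5 (1971), no.~4, 64--65.

\bibitem{Huckleberry} A.~Huckleberry, \emph{On local images of holomorphic mappings}, Ann. Scuola Norm. Sup. Pisa (3) 25 (1971), 447--467.

\bibitem{Kerner} D.~Kerner, \emph{Results on left-right Artin approximation for algebraic morphisms and for analytic morphisms of weakly-finite singularity type}, arXiv:2310.01521. (Statement numbers refer to the arXiv text.)

\bibitem{Kerner25} D.~Kerner, \emph{Further results on Artin approximation, for group-actions on mapping-germs $\mathrm{Maps}(X,Y)$ and for quivers of maps}, arXiv:2504.03414.

\bibitem{Loj} S.~\L ojasiewicz, \emph{Introduction to complex analytic geometry}, Birkh\"auser, Basel, 1991.

\bibitem{Ploski74} A.~P\l oski, \emph{Note on a theorem of M. Artin}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 22 (1974), 1107--1109.

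\bibitem{Ploski17} A.~P\l oski, \emph{Formal and convergent solutions of analytic equations}, in: Analytic and Algebraic Geometry 2, \L\'od\'z Univ. Press, 2017.

\bibitem{Rond} G.~Rond, \emph{Artin approximation}, J. Singul. 17 (2018), 108--192.

\bibitem{Seidenberg} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem{Shiota98} M.~Shiota, \emph{Relation between equivalence relations of maps and functions}, in: Real analytic and algebraic singularities, Pitman Res. Notes Math. Ser. 381, Longman, 1998, 114--144.

\bibitem{Shiota10} M.~Shiota, \emph{Analytic and Nash equivalence relations of Nash maps}, Bull. London Math. Soc. 42 (2010), 1055--1064.

\bibitem{Siu} Y.-T.~Siu, \emph{Noether--Lasker decomposition of coherent analytic subsheaves}, Trans. Amer. Math. Soc. 135 (1969), 375--385.

\bibitem{Spivakovsky} M.~Spivakovsky, \emph{A new proof of D. Popescu's theorem on smoothing of ring homomorphisms}, J. Amer. Math. Soc. 12 (1999), 381--444.

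\bibitem{Tougeron} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Ergeb. Math. Grenzgeb. 71, Springer, 1972.

\end{thebibliography}

\end{document}
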